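\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Sharp regularity of occupation densities for SPDEs\\ with reflection and multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\begin{document}
\maketitle

\begin{abstract}
Let $(u,\eta)$ solve the stochastic heat equation on $[0,1]$ with reflection at $0$, with arbitrary Lipschitz drift $f$ and diffusion coefficient $\sigma$. We prove that $\eta([0,t]\times d\theta)$ is always absolutely continuous. If $\sigma(0)\neq0$, its density is $\sigma(0)^4L(0,t,\theta)/4$, where $a^2L(a,t,\theta)$ is the occupation density of $u(\cdot,\theta)$ at level $a$. Up to a logarithmic factor, $L$ is jointly H\"older continuous with exponents $1/2$ in $a$, $1/4$ in $t$ and $1/4$ in $\theta$, and none of these exponents can be improved. We also find the behaviour of $\eta$ at the boundary, and show that the contact set has Hausdorff dimension $5/4$. The main tool is a multiscale comparison with the equation with additive noise, based on a dimension-free Harnack inequality.
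\end{abstract}

\section{Introduction}

This paper deals with the reflecting measure $\eta$ in the equation
\begin{equation}\label{spde}
\left\{\begin{array}{l}
\displaystyle\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial\theta^2}+f(u)+\sigma(u)\frac{\partial^2W}{\partial t\partial\theta}+\eta,\\[3mm]
u(0,\cdot)=x,\quad u(t,0)=u(t,1)=0,\\[2mm]
u\geq0,\quad d\eta\geq0,\quad\int u\,d\eta=0.
\end{array}\right.
\end{equation}
Here $W$ is a Brownian sheet, $f,\sigma:[0,\infty)\to\mathbb R$ are Lipschitz, and $x\geq0$ is continuous on $[0,1]$ with $x(0)=x(1)=0$. Well-posedness is due to Nualart and Pardoux \cite{NP} for $\sigma=1$, and to Donati-Martin and Pardoux \cite{DP} and Xu and Zhang \cite{XZ} in general. We set $S:=\{a\geq0:\sigma(a)\neq0\}$.

We show that, for every $x$, the following statements hold almost surely.
\begin{itemize}
\item[1.] There is a continuous function $L$ on $S\times[0,\infty)\times(0,1)$ such that, for all $t,\theta$ and all Borel $F\geq0$ vanishing outside $S$,
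\begin{equation}\label{occ}
\int_0^tF(u(s,\theta))\,ds=\int_SF(a)\,a^2L(a,t,\theta)\,da.
\end{equation}
On compact sets, as $d:=|a-a'|^{1/2}+|t-t'|^{1/4}+|\theta-\theta'|^{1/4}\to0$,
\begin{equation}\label{mod}
L(a,t,\theta)-L(a',t',\theta')=O\big(d\,|\log d|^C\big).
\end{equation}
\item[2.] If $\sigma(0)\neq0$ and $l:=L(0,\cdot,\cdot)$, then for all $t\geq0$
\begin{equation}\label{dens}
\eta([0,t],d\theta)=\frac{\sigma(0)^4}4\,l(t,\theta)\,d\theta,
\end{equation}
and, locally uniformly in $(t,\theta)$,
\begin{equation}\label{rate}
l(t,\theta)=\frac3{\e^3}\int_0^t1_{[0,\e]}(u(s,\theta))\,ds+O\big(\e^{1/2}|\log\e|^C\big).
\end{equation}
\item[3.] If $\sigma(0)=0$, then $\eta\leq f(0)^-\,dt\,d\theta$. Thus $\eta([0,t],d\theta)$ is absolutely continuous for all Lipschitz coefficients.
\item[4.] For all $t\geq0$ and $b\in(0,1)$,
\begin{equation}\label{bdry}
\lim_{\e\downarrow0}\sqrt\e\int_0^b\Big(1\wedge\frac\theta\e\Big)\,\eta([0,t],d\theta)=\sqrt{\frac2\pi}\,|\sigma(0)|\,t,
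\end{equation}
and likewise at the endpoint $1$.
\item[5.] If $\sigma(0)\neq0$, none of the exponents $1/2,1/4,1/4$ in (\ref{mod}) and $1/2$ in (\ref{rate}) can be increased, and $\{u=0\}\cap((0,\infty)\times(0,1))$ has Hausdorff dimension $5/4$.
\end{itemize}
We do not determine the best power of the logarithm.

For a one-dimensional reflecting diffusion $X$ with coefficient $\sigma$, the reflecting term is $\frac12\sigma(0)^2\lim\e^{-1}\int_0^t1_{[0,\e]}(X_s)\,ds$. Formulae (\ref{dens}) and (\ref{rate}) are the counterpart of this identity, and (\ref{mod}) is the counterpart of Trotter's theorem on Brownian local time. Note that $l$ is rougher in $\theta$ than $u$, whose exponent is $1/2$.

The closest earlier work is Zambotti's paper \cite{Z04}, which treats $f=0$, $\sigma=1$. It proves (\ref{occ}), (\ref{dens}), (\ref{bdry}) and the convergence in (\ref{rate}) in that case. The local times are built there as additive functionals, one value of $(a,\theta)$ at a time, and neither a jointly continuous version nor a rate is obtained. The description of $\eta$ in \cite{Z02,Z04} is still the one referred to in the recent paper \cite{LLZ}. Other work on (\ref{spde}) gives the H\"older continuity of $u$ \cite{DZ} and, for additive noise, bounds on the number of simultaneous zeros \cite{DMZ}. Renormalized local times also enter the Bessel SPDEs of \cite{EZ}. For systems without reflection and at a fixed $\theta$, jointly continuous local times were obtained by Malliavin calculus in \cite{BN}. To our knowledge, points 1--4 are new for non-constant $\sigma$, while (\ref{mod}), (\ref{rate}) and point 5 are new even for $f=0$, $\sigma=1$.

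The method of \cite{Z04} relies on a symmetric Dirichlet form with an explicit reference measure, the law $\nu$ of the 3-Bessel bridge. No such structure is known for non-constant $\sigma$, so we use it only in small windows. Wang's Harnack inequality shows that, in such a window, the law of the solution with additive noise is very close to $e^V\nu$ with $V$ Lipschitz. The solution therefore inherits the factor $a^2$ from $\nu$, with a quantitative error. We then freeze the coefficient $\sigma$, as Fournier and Printems \cite{FP} do to prove existence of densities. Since our functionals are very singular, we do this at all dyadic scales and close the resulting inequality by a bootstrap. The constant $1/4$ in (\ref{dens}) is taken from \cite{Z04}.

Section 2 sets up the notation and studies additive noise. In Section 3 we construct $L$. Section 4 is devoted to $\eta$ and the contact set, and Section 5 to the lower bounds.

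\section{The equation with additive noise}

For a compact interval $J$, let $C^+(J)$ be the set of continuous non-negative functions on $J$ vanishing at the endpoints, and let $\|\cdot\|$ be the norm of $L^2(J)$. We write $\HH:=\partial_t-\frac12\partial^2_\theta$, $e^{tA}$ for the Dirichlet heat semigroup, and $(\F_t)$ for the filtration of $W$. In (\ref{spde}), $u$ is continuous and adapted, $\eta$ is a Radon measure, and the equation is tested against functions in $C^2([0,1])$ vanishing at $0$ and $1$.

Replacing $f,\sigma$ by $f(\cdot\wedge n),\sigma(\cdot\wedge n)$ does not change the solution until $u$ reaches $n$. We therefore assume that $f$ and $\sigma$ are bounded. We fix $T>0$ and compact intervals $I\subset(0,1)$ and $S_0\subset S$.

Throughout, $\e$ is a small parameter and
\[K:=\log(1/\e).\]
An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(\e^p)$ for every $p$. We write $X\lesssim Y$ if there is $C$ such that, for every $p$,
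\[|X|\leq K^CY+\e^p\qquad\text{w.o.p.}\]
We call $X$ \emph{negligible} if $X\lesssim0$; an example is $e^{-cK^2}$. These estimates are uniform in all parameters within their stated ranges. In Sections 2 and 3 they are also uniform over initial conditions with $\|x\|_\infty\lesssim1$. We use three elementary rules.
\begin{itemize}
\item Polynomially many (in $1/\e$) estimates hold simultaneously.
\item If $|X|\leq\e^{-C}$, then $X\lesssim Y$ can be integrated over bounded parameter sets and passed through conditional expectations, by Markov's inequality.
\item For a continuous martingale bounded by $\e^{-C}$ on a time interval, the squared oscillation and the increment of the bracket are each $\lesssim$ the other. This follows by time change from the two tail bounds for the range of Brownian motion.
\end{itemize}
The next lemma is a form of the John--Nirenberg inequality; compare \cite{Le}.

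\begin{lemma}\label{JN}
Let $Y$ be progressively measurable on $[s,t]\subset[0,T]$ with $|Y|\leq\e^{-C}$, and let $\gamma\geq\e^C$ be deterministic. If $\E[\,|\int_v^tY|\,|\,\F_v]\lesssim\gamma$ for $v\in[s,t]$, then $\int_s^tY\lesssim\gamma$.
\end{lemma}
{\bf Proof.} Let $\gamma'=K^{C'}\gamma$ be the bound in the hypothesis, and take a grid on $[s,t]$ with mesh of order $\e^{2C}$. Let $\tau_0=s$, and let $\tau_{k+1}$ be the first grid point $v>\tau_k$ with $|\int_{\tau_k}^vY|\geq3\gamma'$. Set $p_k:=\PP(\tau_k\leq t)$. Writing $\int_{\tau_k}^{\tau_{k+1}}=\int_{\tau_k}^t-\int_{\tau_{k+1}}^t$ gives $3p_{k+1}\leq p_k+p_{k+1}$ up to a negligible error. Hence $p_k$ is negligible for $k=\lceil K^2\rceil$. On $\{\tau_k>t\}$ we have $|\int_s^tY|\leq4k\gamma'$. $\square$

\begin{lemma}\label{comp}
Let $u_1,u_2\geq0$ and $N$ be continuous on $Q=[s,t]\times J$. Suppose that $\HH(u_1-u_2-N)=\eta_1-\eta_2$ inside $Q$, where $\eta_i\geq0$ is carried by $\{u_i\leq\delta\}$. Let $w$ be continuous, with $\HH w=0$ and $w\geq|N|+\delta$. If $|u_1-u_2-N|\leq w$ on the parabolic boundary of $Q$, then the same holds in $Q$.
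\end{lemma}
{\bf Proof.} Where $u_1-u_2-N-w>0$ we have $u_1>\delta$, so this function is a subsolution there. The maximum principle shows that it is $\leq0$. Now exchange $u_1$ and $u_2$. $\square$

\medskip
We need three consequences.
\begin{itemize}
\item[(a)] If $u_1-u_2=N=0$ on the parabolic boundary, then $|u_1-u_2|\leq2\sup|N|+\delta$. For $\delta=0$ this is the basic estimate of \cite{NP}.
\item[(b)] For $f=0$ and constant $\sigma$, solutions driven by the same noise satisfy $|u_1(t)-u_2(t)|\leq e^{tA}|x_1-x_2|$.
\item[(c)] Let $\delta=0$ and $J=[\theta-\ell,\theta+\ell]$ with $\ell^2\geq cK^2(t-s)$. If $u_1-u_2=N=0$ at time $s$ and $|u_1-u_2|\leq1/\e$ on $Q$, then $u_1-u_2\lesssim\sup_Q|N|$ on the middle half of $J$.
\end{itemize}
For (c) take $w(v,y)=\sup|N|+2\e^{-1}e^{-\lambda\ell+\lambda^2(v-s)/2}\cosh(\lambda(y-\theta))$ with $\lambda=\ell/(2(t-s))$. The same barrier works for $\theta=0$, $J=[0,\ell]$, if $u_1-u_2=N=0$ at $y=0$.

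Suppose that $\HH N=F+G\dot W$, with zero data at time $s$ and at the boundary, where $F,G$ are predictable, $|F|\leq C$ and $|G|\leq\omega$. The stochastic part of $N$ has sub-Gaussian increments with variance parameter $C\omega^2(|t-t'|^{1/2}+|\theta-\theta'|)$. Chaining on boxes of size $r\times\sqrt r$ gives, for $\e^4\leq r\leq T$,
\begin{equation}\label{conv}
\sup_{s\leq t\leq s+r}\|N(t)\|_\infty\leq K\omega r^{1/4}+Cr\qquad\text{w.o.p.}
\end{equation}
This yields a quantitative form of the H\"older continuity proved in \cite{DZ}.

\begin{lemma}\label{hol}
Let $z(t):=u(t)-e^{tA}x$. W.o.p., for all $s\leq t\leq T$ and $\theta,\theta'\in[0,1]$,
\begin{align}
\|u(t)-e^{(t-s)A}u(s)\|_\infty&\leq CK\big((t-s)^{1/4}+\e\big),\label{flow}\\
|z(t,\theta)-z(s,\theta')|&\leq CK\big((t-s)^{1/4}+|\theta-\theta'|^{1/2}+\e\big).\label{holder}
\end{align}
The term $\e$ may be replaced by any fixed power of $\e$, and (\ref{flow}) also holds for the equation on a subinterval.
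\end{lemma}
{\bf Proof.} For $s\in\e^4\mathbb N$, (\ref{flow}) follows from (\ref{conv}) and (a), with $u_2$ the heat flow of $u(s)$. For other $s$, use the preceding grid point and the contractivity of $e^{tA}$.

The function $z$, extended by $0$ to negative times, satisfies (\ref{flow}) as well. For $r\geq\e^4$, write $z(s)=e^{rA}z(s-r)+O(Kr^{1/4})$ and, with $r_j=2^jr$,
\[e^{rA}z(s-r)=\sum_{j\geq0}e^{r_jA}\big[z(s-r_j)-e^{r_jA}z(s-2r_j)\big].\]
This function has Lipschitz constant at most $CK\sum r_j^{-1/4}\leq CKr^{-1/4}$. Take $r^{1/4}$ equal to the bracket in (\ref{holder}), and use (\ref{flow}) once more to pass from $s$ to $t$. $\square$

\medskip
In the rest of this section $f=0$ and $\sigma=1$. The equation is then invariant under $u\mapsto\kappa^{-1}u(\kappa^4\cdot,\kappa^2\cdot)$. Let $P^J_t$ be its semigroup on $C^+(J)$. Let $\nu_J$ be the law of $|\beta|$, where $\beta$ is a Brownian bridge on $J$ with values in $\mathbb R^3$. We use the following results of Zambotti.

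\begin{theorem}[\cite{Z02,Z04}]\label{zam}
\ 
\begin{itemize}
\item[1.] The solution is the $\nu_J$-symmetric diffusion associated with the Dirichlet form $\mathcal E(F,G)=\frac12\int\langle\nabla F,\nabla G\rangle\,d\nu_J$, where $\nabla$ is the gradient in $L^2(J)$.
\item[2.] For $J=[0,1]$ and every $x$, $\eta([0,t],d\theta)=\frac14l(t,\theta)\,d\theta$. Here $l$ is jointly measurable and, for each $\theta$ and $0<s<t$, $l(t,\theta)-l(s,\theta)$ is the limit in probability of $3\e^{-3}\int_s^t1_{[0,\e]}(u(v,\theta))\,dv$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{law}
Let $J$ have length $2\ell$, let $\tau>0$ and $y,y'\in C^+(J)$, and set $\Lambda:=K+(\|y\|+\ell)/\sqrt\tau$.
\begin{itemize}
\item[1.] For bounded Borel $G$, $|P^J_\tau G(y)-P^J_\tau G(y')|\leq\|G\|_\infty\|y-y'\|/\sqrt\tau$.
\item[2.] The law $P^J_\tau(y,\cdot)$ has a density of norm at most $e^{C\Lambda^2}$ in $L^2(\nu_J)$.
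\item[3.] There is a function $V\leq C\Lambda^2$ on $C^+(J)$, with Lipschitz constant at most $C\Lambda/\sqrt\tau$ for $\|\cdot\|$, such that $P^J_\tau(y,\cdot)-e^V\nu_J$ has total variation at most $2e^{-K^2}$.
\end{itemize}
\end{proposition}
{\bf Proof.} We drop the index $J$.

\step{Step 1} We recall the coupling proof \cite{ATW} of Wang's inequality \cite{W}; for reflected equations see also \cite{Zh}. It states that, for bounded $G\geq0$ and $q>1$,
\begin{equation}\label{harn}
P_\tau G(y')\leq(P_\tau G^q(y))^{1/q}\exp\frac{\|y-y'\|^2}{2(q-1)\tau}.
\end{equation}
Replace $\eta$ by the penalization $nu^-$; the solutions converge uniformly as $n\to\infty$ \cite{NP}. Let $v$ start from $y$. Let $v'$ start from $y'$, with the extra drift $\lambda(v-v')/(\|v-v'\|\vee\delta)$, where $\lambda=\|y-y'\|/\tau$. The penalization is monotone, so $\|v-v'\|$ decreases at speed at least $\lambda$ while it exceeds $\delta$. Thus $\|v(\tau)-v'(\tau)\|\leq\delta$.

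The Girsanov density $Z$ that removes the drift satisfies $\E Z\log Z\leq\lambda^2\tau/2$ and $\E Z^p\leq e^{p(p-1)\lambda^2\tau/2}$. Apply the Pinsker and H\"older inequalities and let $\delta\to0$, $n\to\infty$. This gives point 1 and (\ref{harn}) for Lipschitz $G$, hence for Borel $G$.

\step{Step 2} Use (\ref{harn}) at time $\tau/2$ with $q=2$ and with $y,y'$ exchanged, and integrate over $\{\|y'\|\leq2\ell\}$, a set of $\nu$-measure at least $1/2$. This shows that $P_{\tau/2}(y,\cdot)$ has a density $g$ with $\int g^2d\nu\leq e^{C\Lambda^2}$. By symmetry the density of $P_\tau(y,\cdot)$ is $P_{\tau/2}g$, which proves point 2.

\step{Step 3} Set $M:=e^{K^2}\int g^2d\nu$, $G:=P_{\tau/2}(g\wedge M)$ and $V:=\log(G\vee e^{-K^2})$. Since $\int(g-M)^+d\nu\leq e^{-K^2}$, the bound on the total variation holds. Apply (\ref{harn}) to $(g\wedge M)/M\leq1$ and optimize in $q$. We find that $\sqrt{\log(M/G)}$ is $\tau^{-1/2}$-Lipschitz, an estimate of Hamilton's type \cite{H}. So $V$ has Lipschitz constant at most $2\sqrt{(\log M+K^2)/\tau}$. $\square$

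\begin{definition}
Let $a\geq0$ and $h>0$. An $(a,h)$-functional is a map
\[\Psi(y)=\varphi_1(y(\theta))-\varphi_2(y(\theta')),\qquad|\theta-\theta'|\leq h^2,\]
where $\varphi_i:[0,\infty)\to\mathbb R$ are $1/h$-Lipschitz and vanish outside $[a-2h,a+2h]$. It is \emph{balanced} if $\int_0^\infty(\varphi_1-\varphi_2)(b)\,b^2db=0$. We set $m(h):=h(a+h)^2$.
\end{definition}

\begin{proposition}\label{add}
Let $\e^4\leq h^4\leq r\leq1$, $a\lesssim r^{1/4}$ and $J=[\theta-K\sqrt r,\theta+K\sqrt r]\subset[0,1]$. Let $\Psi$ be an $(a,h)$-functional. Set $B:=m(h)r^{-3/4}$, or $B:=m(h)h/r$ if $\Psi$ is balanced. If $y,y'\in C^+(J)$ and $\|y\|_\infty,\|y'\|_\infty\lesssim r^{1/4}$, then
\[P^J_r\Psi(y)\lesssim B,\qquad P^J_r\Psi(y)-P^J_r\Psi(y')\lesssim B\,r^{-1/4}\|y-y'\|_\infty.\]
The same holds for constant $\sigma$, uniformly if $|\sigma|$ and $1/|\sigma|$ are bounded.
\end{proposition}
{\bf Proof.} The last statement follows on dividing the solution by $|\sigma|$. By (\ref{flow}) the solution at time $r/2$ is still $\lesssim r^{1/4}$. So, by point 1 of Proposition \ref{law} applied to a truncation of $P^J_{r/2}\Psi$, it suffices to prove $P^J_{r/2}\Psi(y)\lesssim B$.

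Take $V$ from Proposition \ref{law} with $\tau=r/2$. Then $\Lambda\lesssim1$, and $V$ has Lipschitz constant $\lesssim r^{-1/4}$ for the supremum norm. For $\vartheta\in\{\theta,\theta'\}$, let $\psi_\vartheta$ be the tent function on $J$ with peak $1$ at $\vartheta$. The process $\beta^\vartheta:=\beta-\beta(\vartheta)\psi_\vartheta$ is rotation invariant and independent of $\beta(\vartheta)$. Hence the image of $e^V\nu_J$ under evaluation at $\vartheta$ is $b^2p_\vartheta(b)\,db$, where
\[p_\vartheta(b)=\sqrt{\frac2{\pi q_\vartheta^3}}\;e^{-b^2/(2q_\vartheta)}\;\E\exp V\big(|\beta^\vartheta+b\psi_\vartheta\mathbf n|\big).\]
Here $\mathbf n$ is a unit vector, $q_\vartheta=(\ell^2-|\vartheta-\theta|^2)/(2\ell)$ and $\ell=K\sqrt r$.

On $[0,a+3r^{1/4}]$, $\log p_\vartheta$ has Lipschitz constant $\lesssim r^{-1/4}$. The integral of $b^2p_\vartheta(b)$ over any interval of length $K^{-C}r^{1/4}$ is at most $2$. Therefore $p_\vartheta\lesssim r^{-3/4}$ on $[0,a+2h]$, which settles the unbalanced case.

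Next, $\|\psi_\theta-\psi_{\theta'}\|_\infty\leq Ch^2/\ell$, and $\beta(\theta)-\beta(\theta')$ has variance $O(h^2)$. By Gaussian tails, for $C$ large and $b\leq a+2h$, the two arguments of $V$ are within $K^Ch$ of each other outside an event of probability $e^{-K^2-\sup V^+}$. Thus $p_{\theta'}(b)\leq p_\theta(b)\exp(K^Chr^{-1/4})$ up to a negligible error, and conversely. It follows that $p_\vartheta(b)-p_\theta(a)\lesssim h/r$ for $|b-a|\leq2h$. If $\Psi$ is balanced, the constant $p_\theta(a)$ contributes nothing to $\int\Psi e^Vd\nu_J$, and the claim follows. $\square$

\section{Occupation densities}

We return to general $f$ and $\sigma$. Let $\varphi_{a,h}(b)$ be the multiple of $(1-|b-a|/h)^+$ with $\int_0^\infty\varphi_{a,h}(b)\,b^2db=1$. Its maximum is comparable to $1/m(h)$. Set
\[L_h(a,t,\theta):=\int_0^t\varphi_{a,h}(u(s,\theta))\,ds.\]
We write $[s,t]$ in place of $t$ for increments in time.

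\begin{theorem}\label{main}
A.s., $L_{2^{-n}}$ converges locally uniformly on $S\times[0,\infty)\times(0,1)$ to a function $L$ with the following properties.
\begin{itemize}
\item[1.] The formula (\ref{occ}) and the estimate (\ref{mod}) hold.
\item[2.] $L(a,\cdot,\theta)$ is non-decreasing and grows only on $\{t:u(t,\theta)=a\}$.
\item[3.] Simultaneously for all $a\in S_0$, $\theta\in I$ and $s\leq t\leq T$,
\begin{equation}\label{approx}
(L-L_\e)(a,[s,t],\theta)\lesssim\e^{1/2}(t-s)^{1/8}.
\end{equation}
\end{itemize}
\end{theorem}

Fix $a\in S_0$, $\theta\in I$ and $t\in(0,T]$. The \emph{frozen equation} is (\ref{spde}) with $f$ replaced by $0$ and $\sigma$ by the constant $\sigma(a)$. Let $P_r$ be its semigroup. For $\e^4\leq r\leq tK^{-5}$, let $(v,\zeta)$ be its solution started from $u(t-2r)$ at time $t-2r$, with the same noise $W$. We set $J:=[\theta-K\sqrt r,\theta+K\sqrt r]$ and
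\[\Gamma:=1+a\,t^{-1/4},\qquad\Omega_r(t,\vartheta):=\{|u(t,\vartheta)-a|\leq K^2r^{1/4}\}.\]

\begin{lemma}\label{freeze}
Let $\vartheta\in J$. On $\Omega_r(t,\vartheta)$ we have, uniformly on $[t-2r,t]\times J$,
\[u-a\lesssim\Gamma r^{1/4},\qquad u-v\lesssim\Gamma r^{1/2}.\]
Moreover, w.o.p.\ on this event, $\HH(u-v-N)=\eta-\zeta$ there, for a continuous $N\lesssim\Gamma r^{1/2}$.
\end{lemma}
{\bf Proof.} Let $Q$ be the rectangle of twice the width, and $H(s,y):=e^{sA}x(y)$. If $t\geq K^{-2}$, the derivatives of $H$ on $Q$ are $\lesssim1$.

If $t<K^{-2}$, then up to negligible errors we may compute $H$ on $Q$ with the Gaussian kernel, integrating only within distance $K\sqrt t$ of $\vartheta$. In this region the logarithms of the kernels at $(s,y)\in Q$ and at $(t,\vartheta)$ differ by at most $CK^2\sqrt{r/t}\leq1$. Hence $H(s,y)-H(t,\vartheta)\lesssim\sqrt{r/t}\,H(t,\vartheta)$. By (\ref{flow}), $H(t,\vartheta)\lesssim\Gamma t^{1/4}$ on $\Omega_r(t,\vartheta)$.

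In both cases (\ref{holder}) gives $u-a\lesssim\Gamma r^{1/4}$ on $Q$. Thus $|\sigma(u)-\sigma(a)|\leq\omega:=K^C\Gamma r^{1/4}$ on $Q$, w.o.p.\ on our event. Let $G$ be $\sigma(u)-\sigma(a)$ truncated at $\pm\omega$, and let $\HH N=f(u)+G\dot W$ with zero data from time $t-2r$. By the locality of stochastic integrals, the stated equation holds in $Q$. Now apply (\ref{conv}) and (c). $\square$

\medskip
The following proposition is the central estimate of the paper.

\begin{proposition}\label{key}
Let $0\leq s<t\leq T$, $a\in S_0$, $\theta,\theta'\in I$ and $h\geq\e$. Then
\begin{equation}\label{key1}
\PP(|u(t,\theta)-a|\leq h\,|\,\F_s)\lesssim\frac{m(h)}{m((t-s)^{1/4})}\leq\frac{m(h)}{(t-s)^{3/4}},
\end{equation}
and, for every balanced $(a,h)$-functional $\Psi$,
\begin{equation}\label{key2}
\E[\Psi(u(t))\,|\,\F_s]\lesssim\frac{m(h)\,h}{t-s}.
\end{equation}
\end{proposition}
{\bf Proof.} Let $\Psi$ be an $(a,h)$-functional. Set $\Omega_r:=\Omega_r(t,\theta)\cup\Omega_r(t,\theta')$ and
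\[B(r):=\frac{m(h)}{m(r^{1/4})},\qquad\text{or}\qquad B(r):=\frac{m(h)}{m(r^{1/4})}\,\frac{\Gamma h}{r^{1/4}}\quad\text{if $\Psi$ is balanced}.\]

\step{Step 1} Let $y_1:=u(t-r)$ and $y_2:=v(t-r)$. We claim that, for a large constant $c_0$ and $h^4\leq r\leq tK^{-c_0}$,
\begin{equation}\label{one}
P_r\Psi(y_1)\lesssim B(r),\qquad P_r\Psi(y_1)-P_r\Psi(y_2)\lesssim B(r)\,\Gamma r^{1/4}\,1_{\Omega_r}.
\end{equation}
By (\ref{flow}), a frozen solution started from $y_i$ is, after time $r$, w.o.p.\ within $CKr^{1/4}$ of $e^{rA}y_i$, and hence of $u(t)$. So both $P_r\Psi(y_i)$ are negligible outside $\Omega_r$. On $\Omega_r$ we use Lemma \ref{freeze} and distinguish two cases.

Suppose that $a^4\leq K^{c_0}r$. Then $\Gamma\lesssim1$, $m(r^{1/4})\lesssim r^{3/4}$, and $y_i\lesssim r^{1/4}$ on $J$. Let $\chi\in C^+(J)$, $\chi\leq1$, equal $1$ on the middle half of $J$. By (c), $P_r\Psi(y_i)-P^J_r\Psi(\chi y_i)$ is negligible, where $P^J$ is the frozen semigroup on $J$. Now (\ref{one}) follows from Proposition \ref{add}.

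Suppose that $a^4>K^{c_0}r$. Then $\Gamma r^{1/4}\leq2aK^{-c_0/4}$, so for $c_0$ large we have $y_i\geq a/2\geq K^2r^{1/4}$ on $J$. By (\ref{conv}), the frozen solution \emph{without} reflection started from $y_i$ stays positive on the middle half of $J$ for a time $r$, w.o.p. By (c) we may use this Gaussian solution instead. Up to a negligible error,
\[P_r\Psi(y_i)=\Phi(\mu_i,\Delta_i),\qquad\Phi(\mu,\Delta):=F_1(\mu)-F_2(\mu+\Delta).\]
Here $\mu_i=e^{rA}y_i(\theta)$, $\mu_i+\Delta_i=e^{rA}y_i(\theta')$, and $F_k$ is the convolution of $\varphi_k$ with the centred Gaussian density of variance $\sigma(a)^2\sqrt{r/\pi}$. Lemma \ref{freeze} and the gradient bound for the heat kernel give
\[\mu_1-\mu_2\lesssim\Gamma r^{1/2},\qquad\Delta_i\lesssim\Gamma h^2r^{-1/4}\leq\Gamma h,\qquad\Delta_1-\Delta_2\lesssim\Gamma h^2.\]
The ratio $m(h)/m(r^{1/4})$ is now comparable to $hr^{-1/4}$, and $\|F_k^{(j)}\|_\infty\leq Chr^{-(1+j)/4}$. This gives (\ref{one}) in the unbalanced case. In the balanced case,
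\[\int(\varphi_1-\varphi_2)\,db=\int(\varphi_1-\varphi_2)(1-b^2/a^2)\,db=O(h^2r^{-1/4}),\]
so $\|(F_1-F_2)^{(j)}\|_\infty\leq Ch^2r^{-(2+j)/4}$. Therefore
\[|\Phi|+r^{1/4}|\partial_\mu\Phi|\leq Ch(h+|\Delta|)r^{-1/2},\qquad|\partial_\Delta\Phi|\leq Chr^{-1/2},\]
and (\ref{one}) follows again.

For $r=h^4$ we also have, by Lemma \ref{freeze} and the Lipschitz bound on $\varphi_k$,
\begin{equation}\label{last}
\Psi(u(t))-\Psi(v(t))\lesssim B(r)\,\Gamma r^{1/4}\,1_{\Omega_r}.
\end{equation}

\step{Step 2} Let $R:=(t-s)K^{-c_1}$, with $c_1\geq c_0$ to be chosen, and suppose that $2h^4\leq R$. Set $r_k:=2^kh^4$ and $X_k:=P_{r_k}\Psi(u(t-r_k))$, and let $n$ be maximal with $r_n\leq R$. Write
\[\Psi(u(t))=X_n+\sum_{k=1}^{n-1}(X_k-X_{k+1})+\big(\Psi(u(t))-X_1\big).\]
For $r=r_k$, the Markov property gives $X_{k+1}=\E[P_r\Psi(y_2)|\F_{t-2r}]=\E[\Psi(v(t))|\F_{t-2r}]$. So (\ref{one}) and (\ref{last}) yield
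\begin{equation}\label{tele}
\E[\Psi(u(t))\,|\,\F_s]\lesssim B(R)+\sum_{k=0}^{n-1}B(r_k)\,\Gamma r_k^{1/4}\,\PP(\Omega_{r_k}|\F_s).
\end{equation}
The implicit power of $K$ does not depend on $c_1$.

\step{Step 3} Consider the finite random variable
\[Z:=\sup_{h=2^j\e,\ j\geq0}\ \frac{m(R^{1/4})}{m(h)}\,\PP(|u(t,\theta)-a|\leq h\,|\,\F_s).\]
The terms with $2h^4>R$ are bounded by a constant. For the others, apply (\ref{tele}) with $\varphi_1(b)=(2-|b-a|/h)^+$, $\varphi_2=0$ and $\theta'=\theta$. Since $\PP(\Omega_r|\F_s)\lesssim Z\,m(r^{1/4})/m(R^{1/4})$, we obtain
\[Z\leq K^C\big(1+\Gamma R^{1/4}Z\big)\qquad\text{w.o.p.},\]
with $C$ independent of $c_1$. But $\Gamma R^{1/4}\leq(T^{1/4}+a)K^{-c_1/4}$. Choosing $c_1$ large gives $Z\lesssim1$, which is (\ref{key1}).

\step{Step 4} If $2h^4>R$, then (\ref{key2}) follows from (\ref{key1}). Otherwise insert (\ref{key1}) into the balanced form of (\ref{tele}). Since $n\leq CK$, we get
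\[\E[\Psi(u(t))\,|\,\F_s]\lesssim\frac{m(h)\,h}{m(R^{1/4})}\big(\Gamma R^{-1/4}+\Gamma^2\big).\]
Finally $m(R^{1/4})\geq\Gamma^2R^{3/4}$, and (\ref{key2}) follows. $\square$

\medskip\noindent
{\bf Proof of Theorem \ref{main}.} Let $\e'\in[\e/2,\e]$, $|a-a'|\leq\e$ and $|\theta-\theta'|\leq\e^2$. We claim that
\begin{align}
L_\e(a,[s,t],\theta)&\lesssim(t-s)^{1/4},\label{L1}\\
L_\e(a,[s,t],\theta)-L_{\e'}(a',[s,t],\theta')&\lesssim\e^{1/2}(t-s)^{1/8}.\label{L2}
\end{align}
Both are trivial for $t-s\leq\e^4$. Otherwise (\ref{L1}) follows from (\ref{key1}) and Lemma \ref{JN}. For (\ref{L2}), let $Y_v:=\varphi_{a,\e}(u(v,\theta))-\varphi_{a',\e'}(u(v,\theta'))$. Then $m(\e)Y_v$ is a bounded multiple of a balanced $(a,\e)$-functional of $u(v)$. By Proposition \ref{key},
\begin{equation}\label{pot}
\int_v^T|\E[Y_w|\F_v]|\,dw\lesssim\int_0^T\min(\tau^{-3/4},\e/\tau)\,d\tau\lesssim\e.
\end{equation}
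Consequently, for $v\in[s,t]$,
\[\E\Big[\Big(\int_v^tY\Big)^2\Big|\F_v\Big]=2\,\E\Big[\int_v^tY_w\,\E\Big[\int_w^tY\Big|\F_w\Big]dw\Big|\F_v\Big]\lesssim\e\,(t-s)^{1/4},\]
and Lemma \ref{JN} gives (\ref{L2}).

Apply (\ref{L1}) and (\ref{L2}) on a parameter grid of mesh $\e^p$, with $p$ large. By Lemma \ref{hol} and the bound $|\partial_\theta e^{sA}x|\leq C\|x\|_\infty s^{-1/2}$, they then hold for all parameters simultaneously. Summing (\ref{L2}) over dyadic scales and using the Borel--Cantelli lemma gives the uniform convergence and (\ref{approx}). Point 2 follows from the uniform convergence. The estimate (\ref{mod}) follows from (\ref{approx}), (\ref{L1}) and (\ref{L2}), with $\e$ dyadic and $d^2\leq\e<2d^2$.

If $0\in S$, the boundedness of $L_{2^{-n}}(0,T,\theta)$ shows that $u(\cdot,\theta)$ spends zero time at $0$. For continuous $F$ with compact support in $S$, $\int F(a)a^2\varphi_{a,\e}(b)\,da\to F(b)$ boundedly for $b>0$. Passing to the limit gives (\ref{occ}) for such $F$, and hence in general. $\square$

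\section{The reflecting measure $\eta$}

From now on $x$ is fixed, unless stated otherwise.

\begin{theorem}\label{eta}
Almost surely:
\begin{itemize}
\item[1.] If $\sigma(0)\neq0$, then (\ref{dens}) and (\ref{rate}) hold with $l=L(0,\cdot,\cdot)$.
\item[2.] If $\sigma(0)=0$, then $\eta\leq f(0)^-\,dt\,d\theta$.
\item[3.] The limit (\ref{bdry}) and its analogue at $1$ hold for all $t$ and $b$.
\end{itemize}
\end{theorem}
{\bf Proof.} Write $\sigma_0:=|\sigma(0)|$.

\step{Step 1} Let $\sigma_0>0$. The estimate (\ref{rate}) is immediate from (\ref{occ}) and (\ref{mod}). Let $(v,\zeta)$ solve the frozen equation with $a=0$, and let $L^v$ be its field from Theorem \ref{main}. Theorem \ref{zam}, applied to $(v/\sigma_0,\zeta/\sigma_0)$, gives
\begin{equation}\label{zeta}
\zeta(dt,d\theta)=\tfrac14\sigma_0^4\,L^v(0,dt,\theta)\,d\theta.
\end{equation}

Let $\chi$ be smooth with compact support in $(0,T)\times\operatorname{int}I$, and let $r:=\e^{10/3}$. By a partition of unity, $\chi$ is a sum of $O(r^{-3/2})$ functions $\chi_j$, supported inside boxes $(t_j-2r,t_j)\times(\theta_j-\sqrt r,\theta_j+\sqrt r)$, with $|\chi_j|+r|\partial_t\chi_j|+r|\partial_\theta^2\chi_j|\leq C$. Set
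\[\Delta_j:=\eta(\chi_j)-\tfrac14\sigma_0^4\iint\chi_j\,\varphi_{0,\e}(u)\,dt\,d\theta.\]
Outside $\Omega_r(t_j,\theta_j)$, (\ref{holder}) shows that w.o.p.\ $u>\e$ on the box, so that $\Delta_j=0$. On $\Omega_r(t_j,\theta_j)$, take $(v,\zeta)$ and $N$ from Lemma \ref{freeze}. Then
\begin{align*}
\eta(\chi_j)-\zeta(\chi_j)=-\iint(u-v-N)(\partial_t+\tfrac12\partial^2_\theta)\chi_j&\lesssim r,\\
\iint\chi_j\,\big(\varphi_{0,\e}(u)-\varphi_{0,\e}(v)\big)&\lesssim r^{3/2}\e^{-4}r^{1/2}=r^{4/5},\\
\zeta(\chi_j)-\tfrac14\sigma_0^4\iint\chi_j\,\varphi_{0,\e}(v)&\lesssim r^{1/2}\e^{1/2}r^{1/8}=r^{31/40}.
\end{align*}
The last line uses (\ref{zeta}), an integration by parts in time, and (\ref{approx}) for $v$, conditionally on $\F_{t_j-2r}$.

By (\ref{key1}), the expected number of $j$ for which $\Omega_r(t_j,\theta_j)$ occurs is $\lesssim r^{-3/4}$. Since $31/40>3/4$, $\sum_j\Delta_j\to0$ in probability. Thus $\eta(\chi)=\frac14\sigma_0^4\iint\chi\,l(dt,\theta)\,d\theta$ a.s. A countable family of $\chi$ gives (\ref{dens}).

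\step{Step 2} Let $\sigma_0=0$. Let $u_n$ solve the equation without reflection, with initial condition $x$, diffusion coefficient $\sigma(u^+)$ and drift $f(u^+)+f(0)^-(1-nu^+)^+$. At $0$ this drift is non-negative and the diffusion coefficient vanishes. The comparison theorem (see \cite{DP}) therefore gives $u_n\geq0$.

The measure $\eta_n:=f(0)^-(1-nu_n)^+dt\,d\theta$ is carried by $\{u_n\leq1/n\}$. Let $\HH N_n=f(u_n)-f(u)+(\sigma(u_n)-\sigma(u))\dot W$, with zero data. By (a),
\[\|u_n(t)-u(t)\|_\infty\leq2\sup_{s\leq t}\|N_n(s)\|_\infty+1/n.\]
For large $p$ we have the standard bound $\E\sup_{s\leq t}\|N_n(s)\|^p_\infty\leq C\int_0^t\E\|u_n(s)-u(s)\|_\infty^pds$. By Gronwall's lemma, $u_n-u$ and $N_n$ tend to $0$ uniformly, in $L^p$. Hence $\eta_n\to\eta$ as distributions, and point 2 follows. Point 3 is then trivial in this case.

\step{Step 3} We prove (\ref{bdry}) for $\sigma_0>0$. The integral is monotone in $\e$ and in $t$, so it suffices to fix $t$ and take $\e=1/n$. Test the equation against $(1\wedge\theta/\e)\chi(\theta)$, where $\chi$ is a smooth cut-off equal to $1$ near $0$; the kink is handled by mollification. As in \cite{Z04}, this gives
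\[\int_0^b\Big(1\wedge\frac\theta\e\Big)\eta([0,t],d\theta)-\frac1{2\e}\int_0^tu(s,\e)\,ds\lesssim1.\]
It remains to show that $\e^{-1/2}\int_0^tu(s,\e)\,ds\to\sqrt{8/\pi}\,\sigma_0t$ a.s.

By (\ref{holder}), $u(s,y)\lesssim\sqrt y+\e+y/\sqrt s$. We may therefore discard the times $s\leq\e^{1/10}$. For the other times, with $r:=\e^{4/3}$, we have $u\lesssim r^{1/4}$ on $[s-r,s]\times[0,K\sqrt r]$. Let $V_s$ be the value at $(s,\e)$ of the frozen solution ($a=0$) started from the zero function at time $s-r$. The last paragraph of the proof of Lemma \ref{freeze}, together with (b), gives
\[u(s,\e)-V_s\lesssim r^{1/2}+\big(e^{rA}u(s-r)\big)(\e)\lesssim r^{1/2}+\e r^{-1/4}=2\e^{2/3}.\]
By (b) again, $V_s$ is within $C\e r^{-1/4}$ in $L^2(\PP)$ of the value of a stationary solution, whose law is that of $\sigma_0|\beta(\e)|$. Hence $\e^{-1/2}\E V_s\to\sqrt{8/\pi}\,\sigma_0$ and $\E V_s^2\leq C\e$. Finally, $V_s$ and $V_{s'}$ are independent if $|s-s'|\geq r$. So $\e^{-1/2}\int V_s\,ds$ has variance $O(r)=O(n^{-4/3})$, and the Borel--Cantelli lemma concludes the proof. $\square$

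\begin{corollary}\label{dim}
Let $\sigma(0)\neq0$. Almost surely:
\begin{itemize}
\item[1.] The set $\{(t,\theta)\in(0,\infty)\times(0,1):u(t,\theta)=0\}$ has Hausdorff dimension $5/4$.
\item[2.] For all $\theta\in(0,1)$, the set $\{t>0:u(t,\theta)=0\}$ has dimension at most $1/4$.
\item[3.] Whenever $l([s,t],\theta)>0$, the part of this set in $[s,t]$ has dimension $1/4$, and $l(\cdot,\theta)$ is not H\"older continuous on $[s,t]$ with any exponent $\gamma>1/4$.
\end{itemize}
\end{corollary}
{\bf Proof.} Cover a compact subset of $(0,\infty)\times(0,1)$ by a grid of squares of small side $\rho$, and fix $\delta>0$. By (\ref{holder}), $u\leq\rho^{1/4-\delta}$ on each square that contains a zero. By (\ref{rate}), each row of squares over a given $\theta$ contains $O(\rho^{-1/4-3\delta})$ such squares. This gives the upper bounds. It also shows that a $\gamma$-H\"older function growing only on $\{t:u(t,\theta)=0\}$ is constant if $\gamma>1/4$.

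By (\ref{mod}) and (\ref{dens}), an interval of length $\rho$ has $l(dt,\theta)$-mass $O(\rho^{1/4-\delta})$, and a square has $\eta$-mass $O(\rho^{5/4-\delta})$. Since $\eta\neq0$ by (\ref{bdry}), the mass distribution principle gives the lower bounds. $\square$

\section{Optimality of the exponents}

Corollary \ref{dim} settles the exponent in time. By (\ref{bdry}) and continuity, a.s.\ $l(T,\theta)>0$ for some rational $\theta$. The next theorem therefore completes the proof of point 5 of the Introduction.

\begin{theorem}\label{sharp}
Let $\sigma(0)\neq0$, $\theta\in(0,1)$ and $\gamma>1/2$. Let $D_\e(t)$ be the difference between $l(t,\theta)$ and any one of
\[L(\e,t,\theta),\qquad l(t,\theta+\e^2),\qquad\frac3{\e^3}\int_0^t1_{[0,\e]}(u(s,\theta))\,ds.\]
Then $\PP\big(l(T,\theta)>0,\ \sup_{t\leq T}|D_\e(t)|\leq\e^\gamma\big)\to0$ as $\e\to0$.
\end{theorem}
{\bf Proof.} Dividing $u$ by $|\sigma(0)|$, and changing the sign of $W$ if needed, we may assume $\sigma(0)=1$. For $\e^2\leq h\leq\e$, set $\Psi:=\Psi_1-\Psi_2$, where $\Psi_1(y):=\varphi_{0,h}(y(\theta))$ and, in the three cases respectively, $\Psi_2(y)$ is
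\[\varphi_{\e,h}(y(\theta)),\qquad\varphi_{0,h}(y(\theta+\e^2)),\qquad\frac3{\e^3}\int_0^\e a^2\varphi_{a,h}(y(\theta))\,da.\]
Let $\mathcal A(t):=\int_0^t\Psi(u(s))\,ds$. By (\ref{approx}), $\sup|\mathcal A-D_\e|\lesssim h^{1/2}$. Summing (\ref{pot}) over the dyadic scales between $h$ and $\e$ gives
\begin{equation}\label{pot2}
\int_v^T|\E[\Psi(u(t))|\F_v]|\,dt\lesssim\e.
\end{equation}
We fix a small $\delta\in(0,1/8)$.

\step{Step 1} Suppose first that $f=0$, $\sigma=1$, $\theta=1/2$ and $h=\e^2$. We allow any $x$ with $\|x\|_\infty\lesssim1$, and any $s\leq1$ with $1/s\lesssim1$. Write $\nu:=\nu_{[0,1]}$ and $[F]:=\int_s^{2s}F(u(t))\,dt$. We claim that
\begin{equation}\label{block}
[\Psi_1]\lesssim\e^{-1-4\delta}\big(\osc_{[s,2s]}\mathcal A\big)^2+\e^{\delta/8}.
\end{equation}

Let $U:=\int_0^\infty e^{-t}P_t\Psi\,dt$. It is Lipschitz by Proposition \ref{law}. By (\ref{flow}), a solution started from $\|y\|_\infty\lesssim1$ stays $\lesssim1$ up to time $K^2$. So (\ref{pot2}), applied on successive unit time intervals, gives $U(y)\lesssim\e$ for such $y$. The martingale $U(u(t))+\int_0^t(\Psi-U)(u(v))\,dv$ has bracket $[\|\nabla U\|^2]$ on $[s,2s]$. Indeed this holds in equilibrium by \cite[Section 5.2]{FOT}, and the law of $u(s)$ is absolutely continuous with respect to $\nu$. Thus
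\begin{equation}\label{brack}
[\|\nabla U\|^2]\lesssim\big(\osc_{[s,2s]}\mathcal A\big)^2+\e^2.
\end{equation}

Let $\e_1:=\e^{1+\delta}$, and let $\bar y$ be the mean of $y$ over $[\theta,\theta+\e^{2+4\delta}]$. Set $g(y):=G(\bar y/\e_1)$, where $G$ is smooth, $0\leq G\leq1$, $G=1$ on $[0,1]$ and $G=0$ on $[2,\infty)$. Let $\lambda:=\e^{-1-4\delta}$. For bounded $k$ in the domain of $\mathcal E$,
\[\lambda\int g(\Psi-U)k^2d\nu=\lambda\,\mathcal E(U,gk^2)\leq\int\big(\lambda^2\|\nabla U\|^2+\|\nabla g\|^2\big)k^2d\nu+\mathcal E(k,k).\]
So the bounded function $q:=\lambda g(\Psi-U)-\lambda^2\|\nabla U\|^2-\|\nabla g\|^2$ satisfies $\int qk^2d\nu\leq\mathcal E(k,k)$. By the Feynman--Kac formula, $\E e^{[q]}\leq1$ in equilibrium. By point 2 of Proposition \ref{law} and the Cauchy--Schwarz inequality, $[q]\leq K^C$ w.o.p.\ for the solution started from $x$. Therefore
\begin{equation}\label{FK}
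[g\Psi_1]\lesssim[g\Psi_2]+\e+\lambda[\|\nabla U\|^2]+\lambda^{-1}\big(1+[\|\nabla g\|^2]\big).
\end{equation}

By Lemma \ref{hol}, $\overline{u(t)}-u(t,\theta)\lesssim\e^{1+2\delta}$ on $[s,2s]$. Hence w.o.p.\ $[g\Psi_1]=[\Psi_1]$, and $g$ and $\nabla g$ vanish at $u(t)$ unless $u(t,\theta)\leq3\e_1$. By (\ref{L1}) these times have measure $\lesssim\e_1^3$. Since $\|\nabla g\|^2\leq C\e_1^{-2}\e^{-2-4\delta}$, we get $[\|\nabla g\|^2]\lesssim\e^{-1-3\delta}$. In view of (\ref{brack}) and (\ref{FK}), the claim (\ref{block}) reduces to
\begin{equation}\label{cross}
[Y]\lesssim\e^{\delta/8},\qquad Y(y):=\Psi_2(y)\,1_{\{y(\theta)\leq3\e_1\}}.
\end{equation}

\step{Step 2} We prove (\ref{cross}). In the first case $Y=0$. In the third, $\Psi_2\leq C\e^{-3}$, so $[Y]\lesssim\e^{3\delta}$.

In the second case, the density of $(\beta(\theta),\beta(\theta+\e^2))$ is $O(\e^{-3})$, so $\int Yd\nu\leq C\e^{3\delta}$. Take $\tau:=\e^{\delta/2}$, $\|y\|_\infty\lesssim1$, and $V$ from Proposition \ref{law}. The function
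\[\rho(\xi,\xi'):=\E\big[e^{V(|\beta|)}\,\big|\,\beta(\theta)=\xi,\ \beta(\theta+\e^2)=\xi'\big]\]
has mean at most $2$, and $\log\rho$ has Lipschitz constant $\lesssim1/\tau$. The set $\{|\xi|,|\xi'|\leq\tau K^{-C}\}$ has probability at least $c(\tau K^{-C})^3$. So $\rho\lesssim\tau^{-3}$ on this set, outside which $Y$ vanishes. Thus $P_\tau Y(y)\lesssim\e^{3\delta/2}$. Using (\ref{key1}) for time lags below $\tau$, we obtain
\[\E\Big[\int_v^{2s}Y(u(t))\,dt\,\Big|\,\F_v\Big]\lesssim\tau^{1/4}+\e^{3\delta/2}.\]
Lemma \ref{JN} gives (\ref{cross}), and (\ref{block}) is proved.

\step{Step 3} We return to the general equation. Set
\[\hat\e:=\e^{1/20},\qquad\kappa:=\e/\hat\e,\qquad h:=\e\hat\e,\qquad r:=\kappa^4/(4K^2),\]
so that the window $J$ of Lemma \ref{freeze} has length $\kappa^2$. Fix $t_0>0$, and let $t\in[t_0,T]$ and $a=0$. Let $\tilde v$ be the frozen solution on $J$ started from $\chi u(t-2r)$ at time $t-2r$, with $\chi$ as in the proof of Proposition \ref{key}.

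On $\Omega_r(t,\theta)$, this initial condition is $\lesssim\kappa$, and $u-\tilde v\lesssim r^{1/2}$ at $\theta$ and $\theta+\e^2$, by Lemma \ref{freeze} and (c). Replacing $u$ by $\tilde v$ changes the integrals of $\Psi_i$ over subintervals of $[t-r,t]$ by $\lesssim r^{3/2}h^{-4}\leq\e^{3/2}$. Scaling by $\kappa$ puts $\tilde v$ in the setting of Step 1, with $\hat\e$ in place of $\e$ and $s=1/(4K^2)$, and divides these integrals by $\kappa$. Hence (\ref{block}) gives
\begin{equation}\label{block2}
L_h(0,[t-r,t],\theta)\lesssim\Big(\e^{-1}\hat\e^{-4\delta}\big(\osc_{[t-r,t]}\mathcal A\big)^2+\kappa\hat\e^{\delta/8}\Big)1_{\Omega_r(t,\theta)}.
\end{equation}
The indicator is justified because, by (\ref{holder}), the left side vanishes w.o.p.\ outside $\Omega_r(t,\theta)$.

\step{Step 4} Let $M_v:=\E[\mathcal A(T)|\F_v]$, a continuous martingale. By (\ref{pot2}) on a fine grid and Doob's inequality, $\sup|M-\mathcal A|\lesssim\e$. Therefore
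\[\big(\osc_{[t-r,t]}\mathcal A\big)^2\lesssim\langle M\rangle_t-\langle M\rangle_{t-r}+\e^2,\qquad\langle M\rangle_T\lesssim\sup|D_\e|^2+h.\]
Sum (\ref{block2}) over $t=T-jr\geq t_0$. Let $n_\e$ be the number of these $t$ for which $\Omega_r(t,\theta)$ occurs. By (\ref{key1}), $\E n_\e\lesssim1/\kappa$. We obtain
\[L_h(0,[t_0,T],\theta)\lesssim\e^{-1}\hat\e^{-4\delta}\sup|D_\e|^2+\hat\e^{1-4\delta}+n_\e\kappa\,\hat\e^{\delta/8}.\]
Choose $\delta<2\gamma-1$. On $\{\sup|D_\e|\leq\e^\gamma\}$, the right side is then at most a positive power of $\e$, with probability tending to $1$. The left side converges to $l([t_0,T],\theta)$. Letting $t_0\to0$ completes the proof. $\square$

\end{document}
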